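\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf A short proof of eventual self-similarity for diffusion with
  power-law absorption and a point source}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We consider the heat equation with superlinear absorption, a constant
  point source and zero initial data. Gordon and Muratov proved that,
  below the Serrin exponent, the ratio of the solution to the steady
  state converges in parabolic similarity variables to a profile that
  does not depend on the source strength. We give a short proof of this
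  theorem, including existence and uniqueness of the solution and of
  the profile. Rescaling a solution only changes the strength of its
  source, so the rescaled solutions form a monotone family whose limit
  is self-similar. This one limit replaces both the variational
  construction of the profile and the explicit barriers of the original
  proof.
\end{abstract}

\noindent{\bf Key words.} Self-similarity, diffusion-absorption, point
source, scaling, comparison principle.

\smallskip
\noindent{\bf AMS subject classifications.} 35C06, 35K58, 35B40, 35Q92.

\section{Introduction}

A substance that is released at a fixed site, diffuses, and is removed
at a rate growing with its concentration builds up a graded profile
around that site. Morphogen gradients in developing tissues are an
example, and there a superlinear removal rate makes the distant part of
the profile insensitive to the rate of release \cite{eldar}. The basic
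model is
\begin{equation}\label{eq:u}
  u_t=\Delta u-u^p+\alpha\delta(x),\qquad x\in\R^d,\ t>0,\qquad
  u(\cdot,0)=0,
\end{equation}
where $p>1$ is the order of the reaction and $\alpha>0$ is the source
strength. In dimensions $d\ge2$ a point source can be sustained only for
$p$ below the Serrin exponent $p^*$, which equals $\infty$ for $d=2$ and
$d/(d-2)$ for $d\ge3$ \cite{BP,BB}.

Muratov, Gordon and Shvartsman \cite{MGS} observed numerically, for
$d=1$, that the solution divided by the steady state approaches a
function of $|x|/\sqrt t$ that is independent of $\alpha$. Gordon and
Muratov proved this in \cite{GM1}, and then in \cite{GM2} for all
$d\ge2$ and $1<p<p^*$. The proof in \cite{GM2} has three parts. The
solution is obtained by mollifying the source and using compactness. The
limit profile is obtained by minimizing a weighted energy, and its decay
and uniqueness come from a Liouville transformation and a convexity
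argument; for these the reader is referred to \cite{GM1}. Convergence is
then proved by building sub- and super-solutions outside a ball from the
profile and the deformed radial variable $r+br^\gamma$.

In this paper we prove the same convergence theorem without minimization
or explicit barriers. The parabolic rescaling of a solution of
\eqref{eq:u} solves \eqref{eq:u} with $\alpha$ replaced by
$\alpha\lambda^\kappa$, and $\kappa>0$ exactly when $p<p^*$. Solutions
increase with $\alpha$ and have a common upper bound, so the rescaled
solutions converge. Their limit is scale invariant, which produces the
profile, and their convergence is the desired long-time behavior. What
remains is to recognize the profile as the one in \cite{GM2}. We do this
by bounding one monotone quantity and differentiating one Wronskian.

The monotone limit is the device of Kamin and Peletier \cite{KP1}, who
obtained the very singular solution of \cite{BPT} by letting an initial
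point mass tend to infinity; see \cite{KP2} for the use of rescaling at
large times and \cite{BO1} for the elliptic analogue. For \eqref{eq:u},
the scaling link between large times and strong sources was pointed out
in \cite{MGS,GM1}, where it serves as motivation. Here it is made into
the proof. No result of \cite{GM1,GM2} is assumed. Apart from textbook
material, we use only the two classical facts (S) and (R) stated below.

Section \ref{s:2} contains the setting and the three theorems, of which
Theorem \ref{t:3} is the main one. They are proved in order in sections
\ref{s:3}, \ref{s:4} and \ref{s:5}.

\section{Preliminaries and the main results}\label{s:2}

Throughout, $d\ge2$ and $1<p<p^*$. We put
\[
  m:=\frac2{p-1},\qquad \kappa:=m+2-d,\qquad a:=m\kappa,\qquad
  b:=m+\kappa,\qquad c:=a^{1/(p-1)}.
\]
Thus $mp=m+2$, and the condition $p<p^*$ says that $\kappa>0$. We also
write
\[
  N[w]:=w_t-\Delta w+|w|^{p-1}w,\qquad
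  \Omega:=(\R^d\setminus\{0\})\times\R,\qquad v_\infty(x):=c|x|^{-m}.
\]
Note that $\Delta v_\infty=v_\infty^p$ for $x\ne0$. The two classical
facts, both also used in \cite{GM2}, are the following.

\begin{itemize}
\item[(S)] \emph{Stationary solutions} \cite{BB,Veron,BO1}. For each
  $\alpha>0$ there is exactly one non-negative $v_\alpha\in L^p(\R^d)$
  with $-\Delta v_\alpha+v_\alpha^p=\alpha\delta$ in
  $\mathcal D'(\R^d)$. It is radial, and for $x\neq0$ it is smooth and
  satisfies $0<v_\alpha\le v_\infty$.

\item[(R)] \emph{Interior parabolic regularity} \cite{LSU}. A locally
  bounded distributional solution of $N[w]=0$ in an open set agrees
  almost everywhere with a classical ($C^{2,1}$) solution. If a locally
  uniformly bounded sequence of classical solutions converges pointwise,
  then it converges locally uniformly and its limit is a classical
  solution.
\end{itemize}

Solutions are understood as in \cite{GM2}.

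\begin{definition}\label{d:sol}
  A solution of \eqref{eq:u} is a function
  $u\in C([0,\infty);L^p(\R^d))$ with $u(\cdot,0)=0$ and
  $N[u]=\alpha\delta(x)$ in $\mathcal D'(\R^d\times(0,\infty))$.
\end{definition}

We always extend solutions by zero to $t<0$. Since $u(\cdot,t)\to0$ in
$L^p$ as $t\to0$, the extension satisfies
\begin{equation}\label{eq:ext}
  N[u]=\alpha\,\delta(x)\,\mathbf 1_{\{t>0\}}\qquad\text{in }
  \mathcal D'(\R^{d+1}).
\end{equation}
The first theorem collects the properties of solutions that we need.

\begin{theorem}\label{t:1}
  For each $\alpha>0$ problem \eqref{eq:u} has a unique solution
  $u_\alpha$. It is radial, non-decreasing in $t$ and in $\alpha$, and
  solves $N[u_\alpha]=0$ classically in $\Omega$. Moreover,
  $0\le u_\alpha\le v_\alpha$ and
  \begin{equation}\label{eq:scale}
    \lambda^m u_\alpha(\lambda x,\lambda^2t)
    =u_{\alpha\lambda^\kappa}(x,t)\qquad\text{for all }\lambda>0.
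  \end{equation}
\end{theorem}

We next describe the profile. For $t>0$ let $\zeta:=\ln(|x|/\sqrt t)$.
Direct differentiation gives
\[
  N[v_\infty(x)\phi(\zeta)]
  =-c|x|^{-m-2}\big(\phi''+B\phi'+a(\phi-\phi^p)\big),\qquad
  B(\zeta):=\tfrac12e^{2\zeta}-b,
\]
for $\phi\ge0$. So the profile equation is
\begin{equation}\label{eq:phi}
  \phi''+B\phi'+a(\phi-\phi^p)=0,\qquad\text{equivalently}\qquad
  (\rho\phi')'=-a\rho(\phi-\phi^p),
\end{equation}
where $\rho(\zeta):=\exp(\tfrac14e^{2\zeta}-b\zeta)$. Let
$d\mu:=\rho\,d\zeta$, and let $H^1(\R,d\mu)$ be the completion of
$C_c^\infty(\R)$ in the norm $(\int(w^2+w'^2)\,d\mu)^{1/2}$. Fix a
smooth non-increasing $\eta$ with $\eta=1$ on $(-\infty,0]$ and $\eta=0$
on $[1,\infty)$. Since $b=\frac{p+3}{p-1}-d+1$ and
$a=\frac2{p-1}\big(\frac{p+1}{p-1}-d+1\big)$, the equation and the space
are those of \cite{GM2}.

\begin{theorem}\label{t:2}
  Equation \eqref{eq:phi} has exactly one weak solution
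  $\phi\in H^1_{loc}(\R)$ with $0\le\phi\le1$ and
  $\phi-\eta\in H^1(\R,d\mu)$. It is smooth and satisfies $0<\phi<1$,
  $\phi'<0$, $\phi(-\infty)=1$, $\phi(+\infty)=0$ and
  $\phi'(\pm\infty)=0$. For some $K>0$,
  \begin{equation}\label{eq:tail}
    \phi(\zeta)=(K+o(1))\exp\left\{-\tfrac14e^{2\zeta}+(b-2)\zeta\right\}
    \qquad\text{as }\zeta\to+\infty.
  \end{equation}
\end{theorem}

The main result is the convergence theorem of \cite{GM2}, with the
uniformity in $\zeta$ made explicit.

\begin{theorem}\label{t:3}
  Let $\alpha>0$, let $\phi$ be the profile of Theorem \ref{t:2}, and
  set
  \[
    F(\zeta,t):=\frac{u_\alpha(x,t)}{v_\alpha(x)},\qquad
    \zeta=\ln\frac{|x|}{\sqrt t}.
  \]
  Then $F(\zeta,t)\to\phi(\zeta)$ as $t\to\infty$ for every
  $\zeta\in\R$. The convergence is uniform on each half-line
  $\zeta\ge\zeta_0$.
\end{theorem}

\section{Proof of Theorem \ref{t:1}}\label{s:3}

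We use a comparison principle in the whole space, so the singularity
needs no separate treatment. Its proof is the standard argument behind
Kato's inequality \cite{Kato}.

\begin{lemma}\label{l:comp}
  Let $0<T\le\infty$ and $w_1,w_2\in C((-\infty,T);L^p(\R^d))$. If
  $w_1\le w_2$ for $t\le0$ and $N[w_1]\le N[w_2]$ in
  $\mathcal D'(\R^d\times(-\infty,T))$, then $w_1\le w_2$ for all $t<T$.
\end{lemma}

\begin{proof}
  Put $w:=w_1-w_2$ and $g:=|w_1|^{p-1}w_1-|w_2|^{p-1}w_2$. Then
  $g\in L^1_{loc}$ has the sign of $w$, and $w_t-\Delta w\le-g$. Let
  $j(s):=\int_0^{\max(s,0)}e^{-1/r}\,dr$. This function is smooth and
  convex, vanishes exactly for $s\le0$, and satisfies
  $0\le j'(s)\le\min(1,C|s|^{p-1})$. For the space-time mollifications
  of $w$ and $g$, convexity gives
  $(\partial_t-\Delta)j(w_\eps)\le-j'(w_\eps)g_\eps$. Letting
  $\eps\to0$, we get
  \[
    (\partial_t-\Delta)j(w)\le-j'(w)g\le0\qquad\text{in }\mathcal D'.
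  \]
  The function $E(t):=\int_{\R^d}j(w)\,dx$ is finite and continuous,
  because $w$ is continuous in $L^p$. Test the last inequality with
  $\psi(t)\chi(x/R)$, where $\psi,\chi\ge0$ are test functions and
  $\chi(0)=1$. As $R\to\infty$ we obtain $E'\le0$ in distributions.
  Since $E\ge0$, and $E=0$ for $t\le0$, it follows that $E\equiv0$.
\end{proof}

Existence follows from the usual contraction argument (cf.\
\cite{Weissler}). The heat semigroup maps finite measures into $L^p$
with norm at most $Ct^{-\sigma}$, where $\sigma=\frac d2(1-\frac1p)$,
and $\sigma<1$ because $p<p^*$. The map $u\mapsto|u|^{p-1}u$ is
Lipschitz from bounded subsets of $L^p$ into $L^1$. Hence the right-hand
side of
\[
  u(t)=e^{(t-t_0)\Delta}u(t_0)
  +\int_{t_0}^te^{(t-s)\Delta}\big(\alpha\delta-|u(s)|^{p-1}u(s)\big)\,ds
\]
is a contraction on a ball of $C([t_0,t_0+\tau];L^p)$, with $\tau>0$
depending only on $\alpha$, $p$, $d$ and a bound for
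$\|u(t_0)\|_{L^p}$. Starting from $u(0)=0$, we get a solution on some
interval $[0,T)$. By \eqref{eq:ext} we have
$N[0]\le N[u]\le N[v_\alpha]$, so $0\le u\le v_\alpha$ by Lemma
\ref{l:comp}. This bounds $\|u(t)\|_{L^p}$, and the solution continues
to all times.

Lemma \ref{l:comp} and \eqref{eq:ext} also give uniqueness and
monotonicity in $\alpha$. Comparing $u_\alpha(x,t-\tau)$ with
$u_\alpha(x,t)$ for $\tau>0$ gives monotonicity in $t$. Uniqueness
implies radial symmetry. It also implies \eqref{eq:scale}, since $N$
applied to the left-hand side of \eqref{eq:scale} equals
$\alpha\lambda^{m+2-d}\delta(x)\mathbf 1_{\{t>0\}}$. Finally,
$0\le u_\alpha\le v_\infty$ and $N[u_\alpha]=0$ in $\mathcal D'(\Omega)$,
so (R) applies in $\Omega$, including across $t=0$. \qed

\section{Proof of Theorem \ref{t:2}}\label{s:4}

Weak solutions of \eqref{eq:phi} with values in $[0,1]$ are continuous,
hence of class $C^2$. If such a solution takes the value $0$ or $1$,
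then its derivative vanishes at that point, and it is constant by
uniqueness for the initial value problem.

\medskip\noindent\emph{Step 1: construction.}
The functions $u_\alpha$ are non-decreasing in $\alpha$ and bounded by
$v_\infty$. By (R),
\begin{equation}\label{eq:U}
  u_\alpha\to U\quad\text{locally uniformly in $\Omega$ as }
  \alpha\to\infty,
\end{equation}
where $U$ is a classical solution of $N[U]=0$ in $\Omega$. It is radial,
non-decreasing in $t$, zero for $t\le0$, and satisfies
$0\le u_1\le U\le v_\infty$. Letting $\alpha\to\infty$ in
\eqref{eq:scale} gives $\lambda^mU(\lambda x,\lambda^2t)=U(x,t)$. Fix a
unit vector $e_1$. The choice $\lambda=1/|x|$ shows that for $t>0$
\begin{equation}\label{eq:def}
  U(x,t)=v_\infty(x)\phi(\zeta),\qquad\text{where}\quad
  \phi(\zeta):=c^{-1}U(e_1,e^{-2\zeta}).
\end{equation}
Thus $\phi$ is a non-increasing solution of \eqref{eq:phi} with values
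in $[0,1]$, and $\phi(+\infty)=c^{-1}U(e_1,0)=0$.

Let $\ell:=\phi(-\infty)$. Since $u_1\not\equiv0$, we have $\ell>0$. The
solutions $U(x,t+\tau)$ converge to $\ell v_\infty(x)$ as
$\tau\to\infty$, so by (R) we have
$0=N[\ell v_\infty]=(\ell^p-\ell)v_\infty^p$. Hence $\ell=1$. In
particular $\phi$ is not constant, so $0<\phi<1$, and $\phi$ is smooth.

\medskip\noindent\emph{Step 2: decay.}
Consider the flux $J:=-\rho\phi'\ge0$. By \eqref{eq:phi},
\begin{equation}\label{eq:J}
  0<J'=a\rho(\phi-\phi^p)\le a\rho\phi .
\end{equation}
So $J$ is strictly increasing and therefore positive, that is,
$\phi'<0$. We claim that $J$ is bounded.

The function $h(t):=c^{-1}U(e_1,t)$ belongs to $C^1(\R)$ and vanishes
for $t\le0$, so $h(0)=h'(0)=0$. With $t=e^{-2\zeta}$ we have
$\phi'=-2th'(t)$ and $e^{2\zeta}\phi=h(t)/t$. Hence $\phi'+B\phi\to0$ as
$\zeta\to+\infty$. Choose $\zeta_1\ge1$ so that $e^{2\zeta}\ge a$ and
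$B\ge1$ for $\zeta\ge\zeta_1$. Then \eqref{eq:phi} gives
\[
  (\phi'+B\phi)'=\big(e^{2\zeta}-a+a\phi^{p-1}\big)\phi\ge0\qquad
  \text{for }\zeta\ge\zeta_1 .
\]
(This identity appears in \cite[section 5]{GM2}, where it is combined
with the already known decay of $\phi$. Here we deduce the decay from
it.) Therefore $\phi'+B\phi\le0$ on $[\zeta_1,\infty)$, that is,
\begin{equation}\label{eq:rhophi}
  \rho\phi\le J/B\qquad\text{for }\zeta\ge\zeta_1 .
\end{equation}
By \eqref{eq:J} and \eqref{eq:rhophi}, $(\ln J)'\le a/B$ on
$[\zeta_1,\infty)$, and $1/B$ is integrable there. So $J$ increases to a
finite limit $J_\infty>0$, as claimed.

It follows that $|\phi'|\le J_\infty/\rho$ on $\R$, and in particular
$\phi'(\pm\infty)=0$. For $\zeta\ge\zeta_1$, \eqref{eq:rhophi} gives
$\phi\le J_\infty/\rho$. For $\zeta\le0$ the weight $\rho$ is comparable
to $e^{-b\zeta}$, so $1-\phi=\int_{-\infty}^\zeta|\phi'|\le C/\rho$.
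Altogether,
\[
  |\phi-\eta|+|(\phi-\eta)'|\le C/\rho\qquad\text{on }\R .
\]
Since $1/\rho\in L^1(\R)$, the function $\phi-\eta$ has finite weighted
norm. Multiplying it by cutoffs $\chi(\zeta/R)$ shows that it belongs to
$H^1(\R,d\mu)$. Finally, by l'H\^opital's rule,
\[
  \lim_{\zeta\to+\infty}\frac{\phi}{e^{-2\zeta}/\rho}
  =\lim_{\zeta\to+\infty}\frac{J}{(2+B)e^{-2\zeta}}=2J_\infty,
\]
which is \eqref{eq:tail}.

\medskip\noindent\emph{Step 3: uniqueness.}
We use the classical quotient argument for sublinear equations (cf.\
\cite{BO2}). Let $\phi_1,\phi_2$ be two solutions in the class of the
theorem. Since $\inf\rho>0$, we have $\phi_i-\eta\in H^1(\R)$, so
$\phi_i(-\infty)=1$. In particular $\phi_i>0$. Put
\[
  q:=\phi_1/\phi_2,\qquad
  W:=\rho(\phi_1'\phi_2-\phi_1\phi_2')=\rho\phi_2^2\,q'.
\]
By the Cauchy--Schwarz inequality, $W\in L^1(1,\infty)$. By
\eqref{eq:phi},
\[
  W'=a\rho\phi_1\phi_2\big(\phi_1^{p-1}-\phi_2^{p-1}\big).
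\]
Suppose that $q>1$ somewhere. Since $q(-\infty)=1$, there is a point
$\zeta_2$ at which both $q>1$ and $q'>0$. Now $q$ increases while $W>0$,
and $W$ increases while $q>1$, so both inequalities persist to the right
of $\zeta_2$. Thus $W\ge W(\zeta_2)>0$ on $[\zeta_2,\infty)$, which
contradicts the integrability of $W$. Hence $\phi_1\le\phi_2$, and by
symmetry $\phi_1=\phi_2$. \qed

\section{Proof of Theorem \ref{t:3}}\label{s:5}

Taking $\lambda=|x|$ in \eqref{eq:scale} and using radial symmetry, we
get
\begin{equation}\label{eq:key}
  \frac{u_\alpha(x,t)}{v_\infty(x)}
  =c^{-1}u_{\alpha|x|^\kappa}(e_1,e^{-2\zeta}).
\end{equation}
Fix $\zeta_0\in\R$. For $\zeta\ge\zeta_0$ the point $(e_1,e^{-2\zeta})$
stays in the compact set $\{e_1\}\times[0,e^{-2\zeta_0}]\subset\Omega$.
So \eqref{eq:U}, \eqref{eq:def} and \eqref{eq:key} give
\begin{equation}\label{eq:conv}
  \frac{u_\alpha(x,t)}{v_\infty(x)}-\phi(\zeta)\to0\qquad
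  \text{as }|x|\to\infty,\text{ uniformly for }\zeta\ge\zeta_0 .
\end{equation}
Since $u_\alpha\le v_\alpha\le v_\infty$, this implies that
\[
  \phi(\zeta)\le\liminf_{|x|\to\infty}\frac{v_\alpha(x)}{v_\infty(x)}
  \le\limsup_{|x|\to\infty}\frac{v_\alpha(x)}{v_\infty(x)}\le1
  \qquad\text{for every }\zeta\in\R .
\]
Letting $\zeta\to-\infty$, we find that $v_\alpha/v_\infty\to1$ as
$|x|\to\infty$. Hence \eqref{eq:conv} remains true with $v_\alpha$ in
place of $v_\infty$. For $\zeta\ge\zeta_0$ we have
$|x|\ge e^{\zeta_0}\sqrt t$, so $F(\zeta,t)\to\phi(\zeta)$ as
$t\to\infty$, uniformly for $\zeta\ge\zeta_0$. \qed

\end{document}
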